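\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
\textbf{{\large Stable Parametrization of Born-Infeld Type Phantom Dark Energy\\ and the Least Enhancement of Gravity}}
\vskip 0.3 in
\begin{minipage}{4.5 in}
{\small A Born-Infeld type phantom field is a ghost, and its potential can be reconstructed only while the equation of state obeys $\omega_\phi\le-1$. We add a kinetic braiding term and reconstruct explicitly, for every $\omega_\phi(z)$, a model with no ghost or gradient instability and with any prescribed sound speed. We then prove a necessary and sufficient condition for a given $\omega_\phi(z)$ to be realized stably while the effective gravitational coupling $\mu$ stays below a given function. The condition holds for all braiding Lagrangians, and the Born-Infeld family realizes every case that it allows. For constant $\omega_0<-1$ the least possible value of $\sup\mu$ over the whole evolution is $[(1+3\omega_0)/(5+3\omega_0)]^2$. For the Chevallier-Polarski-Linder form, the lensing potential must deepen during the matter era if the early value of $\omega_\phi$ is below a sharp threshold $\omega_c\simeq-1.234$.
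\vskip 0.2 in
\textit{Keywords:} Dark energy; Born-Infeld field; Parametrization; Phantom divide; Kinetic braiding.}
\end{minipage}
\end{center}
\vskip 0.2 in
\begin{flushleft}\textbf{1. Introduction}\end{flushleft}

Supernova distances showed in 1998 that the cosmic expansion accelerates [1]. The dark energy responsible is usually described by a parametrized equation of state (EOS) $\omega_\phi(z)$. Combined with microwave background and supernova data, the DESI measurements now favor an EOS that was below $-1$ in the past and has recently crossed this value [2]. A parametrization says nothing about perturbations, however. To obtain them one must reconstruct a Lagrangian, as Guo, Ohta and Zhang did for quintessence [3].

Huang, Lu and Fang [4] carried out this reconstruction for a phantom field with a Born-Infeld (B-I) kinetic term [5] and applied it to four parametrizations. Their field is a ghost, and the construction stops where $\omega_\phi$ rises above $-1$. Changing the kinetic function does not give a stable crossing [6]. A term $G(\phi,X)\Box\phi$, called kinetic braiding, does allow a stable phantom phase [7,8].

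Several braiding models that cross the divide are now known [9-12]. Hallam et al.\ [12] also give analytic conditions on a family with two free functions. More generally, a Lagrangian can be rebuilt from the time-dependent functions of linear perturbation theory [13,14]. Stability can be imposed in advance at the cost of solving a nonlinear differential equation for the braiding [15]. Cataneo and Koyama [16] used this method to sample over $250\,000$ models on three backgrounds. In the viable examples they selected, $\mu=G_{\rm eff}/G_N$ exceeds unity by $2$-$12\%$. It is known that stability implies $\mu\ge1$ in this class [16,17]. To our knowledge, it has not been determined which histories have a stable realization, or how close to unity $\mu$ can remain.

In this paper we answer both questions. Every history with positive dark energy density has a stable B-I realization, given by the braiding $\alpha_B=2(1-\sqrt{\Omega_m})$. On a compact interval of conformal time $\tau$, a stable realization with $\mu<\bar\mu(\tau)$ exists if and only if
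$$\int\Big[2\Big(1-\frac1{\bar\mu}\Big)\Big(\frac{df}{d\tau}\Big)^2+a^2(\rho_\phi+p_\phi)f^2\Big]d\tau>0$$
for every nonzero $f$ that vanishes at the ends. A bound of similar purpose for a different mechanism, the mass loss of coupled dark matter, appears in [18]. Section 2 gives the field equations, the reconstruction and the criterion, and then treats the four parametrizations. Section 3 is a summary.

\vskip 0.2 in
\begin{flushleft}\textbf{2. Basic Equations and Analytical Results}\end{flushleft}

We use $8\pi G_N=1$ and the flat metric $ds^2=-dt^2+a^2d\mathbf{x}^2$, with $a=1/(1+z)$ and $H>0$. As in [4], matter is dust and radiation is neglected. A \emph{braiding model} is Einstein gravity with the scalar Lagrangian
\begin{equation}
L_S=K(\phi,X)-G(\phi,X)\Box\phi,\qquad X=-\tfrac12g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}.\label{L}
\end{equation}
By the \emph{B-I family} we mean
\begin{equation}
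\begin{split}
K&=\frac1\eta\Big[1-\sqrt{1+2\eta X}\Big]-V(\phi),\\
G&=g_0(\phi)+g_1(\phi)\big(X-\tfrac12v^2\big)+\tfrac12g_2(\phi)\big(X-\tfrac12v^2\big)^2,
\end{split}\label{BI}
\end{equation}
with constants $\eta,v>0$. The model of [4] has $G=0$. The Einstein equations are
\begin{equation}
3H^2=\rho_m+\rho_\phi,\qquad 2\dot H+3H^2=-p_\phi.\label{Ein}
\end{equation}
A \emph{history} is specified by a smooth function $\omega_\phi(z)=p_\phi/\rho_\phi$ and a number $0<\Omega_{m0}<1$. Energy conservation gives
\begin{equation}
\zeta\equiv\frac{\rho_\phi}{\rho_{\phi0}}=\exp\int_0^z\frac{3[1+\omega_\phi(\tilde z)]}{1+\tilde z}\,d\tilde z,\qquad
E^2\equiv\frac{H^2}{H_0^2}=\frac{\Omega_{m0}}{a^3}+(1-\Omega_{m0})\zeta.\label{zeta}
\end{equation}
We write $\Omega_m=\rho_m/3H^2$ and $\Omega_\phi=1-\Omega_m$.

We take the following standard expressions from [8,13]; for (\ref{C}) and (\ref{mu}) see also Eqs.~(5) and (11) of [16]. With $B\equiv H\alpha_B=2X\dot\phi\,G_X$,
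\begin{align}
\rho_\phi&=2XK_X-K-2XG_\phi+3HB,\qquad p_\phi=K-2X(G_\phi+\ddot\phi\,G_X),\label{rp}\\
\mathcal D&=2X(K_X+2XK_{XX}-2G_\phi-2XG_{\phi X})\nonumber\\
&\qquad+12HX\dot\phi\,(G_X+XG_{XX})+\tfrac32B^2,\label{D}\\
\mathcal C&\equiv\mathcal Dc_s^2=\dot B+HB-\tfrac12B^2+\rho_\phi+p_\phi.\label{C}
\end{align}
There is no ghost if $\mathcal D>0$, and no gradient instability if also $\mathcal C>0$. We call a solution \emph{stable} when both hold. In the quasi-static limit, well inside the sound horizon, matter and light feel the same coupling
\begin{equation}
\mu=1+\frac{B^2}{2\mathcal C}.\label{mu}
\end{equation}
For $G=0$ we have $\mathcal C=\rho_\phi+p_\phi$. Hence no choice of $K$ alone gives a stable phantom phase.

We begin with the reconstruction. As in [14], we use the field as a clock: $\phi=vt$, so that $d\phi/dz=-v/[(1+z)H]$. Put $\gamma=\sqrt{1+\eta v^2}$. For the family (\ref{BI}) we find $B=v^3g_1$ and
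$$\rho_\phi=\frac{1-\gamma}{\eta\gamma}+V-v^2g_{0,\phi}+3HB,\qquad p_\phi=\frac{1-\gamma}{\eta}-V-v^2g_{0,\phi},$$
$$\mathcal D=-\frac{v^2}{\gamma^3}-2v^2g_{0,\phi}-\dot B+6HB+3Hv^5g_2+\tfrac32B^2.$$
Given a history and any smooth $B(t)$ and $\mathcal D(t)$, these equations are solved by
\begin{align}
V&=\tfrac12(\rho_\phi-p_\phi-3HB)-\frac{(\gamma-1)^2}{2\eta\gamma},\label{V}\\
g_{0,\phi}&=\frac{3HB-\rho_\phi-p_\phi}{2v^2}-\frac1{2\gamma},\qquad g_1=\frac B{v^3},\label{g01}\\
3Hv^5g_2&=\mathcal D-\Big[\frac{\eta v^4}{\gamma^3}+\rho_\phi+p_\phi+3HB-\dot B+\tfrac32B^2\Big],\label{g2}
\end{align}
where the right sides are evaluated at $t=\phi/v$. Then (\ref{Ein}) holds, and the scalar field equation follows from the Bianchi identity because $\dot\phi\neq0$. Nothing is singular at $\omega_\phi=-1$.

The problem is therefore to find a regular $B$ with $\mathcal C>0$. Any sound speed is then obtained by setting $\mathcal D=\mathcal C/c_s^2$. On a compact interval one may instead take $g_2=0$. The B-I term $\eta v^4/\gamma^3$ grows without bound with $v$, so a large $v$ gives $\mathcal D>\mathcal C$, that is, $0<c_s<1$. This term is absent in the linear limit $\eta\to0$.

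Let $H_m=\sqrt{\rho_m/3}$ and choose
\begin{equation}
B=2(H-H_m),\qquad\text{that is,}\qquad\alpha_B=2\big(1-\sqrt{\Omega_m}\big).\label{uni}
\end{equation}
This is positive because $\rho_\phi>0$. From $\dot H_m=-\frac32HH_m$ and $2\dot H=-3H_m^2-\rho_\phi-p_\phi$ we get
\begin{equation}
\dot B+\rho_\phi+p_\phi=\tfrac32BH_m,\qquad HB-\tfrac12B^2=BH_m.\label{Bdot}
\end{equation}
The EOS cancels from (\ref{C}), leaving
\begin{equation}
\mathcal C=\tfrac52BH_m>0,\qquad\mu=1+\tfrac25\big(\Omega_m^{-1/2}-1\big).\label{muuni}
\end{equation}
With $\rho_0=3H_0^2$, the potential (\ref{V}) becomes
\begin{equation}
\frac{V}{\rho_0}=E\sqrt{\frac{\Omega_{m0}}{a^3}}-\frac{\Omega_{m0}}{a^3}-\frac{1-\Omega_{m0}}2(1+\omega_\phi)\zeta-\frac{(\gamma-1)^2}{2\eta\gamma\rho_0}.\label{Vz}
\end{equation}

We can also control small changes of the initial data. Put $\phi=v[t+\psi(t)]$ and $\Theta=H-B/2$. Linearizing (\ref{rp}) gives
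\begin{align*}
\delta\rho_\phi&=(\dot\rho_\phi-3B\dot H)\psi+(\mathcal D+3B\Theta)\dot\psi+3B\,\delta H,\\
\delta p_\phi&=\dot p_\phi\psi+(\rho_\phi+p_\phi-3HB-\dot B)\dot\psi-B\ddot\psi.
\end{align*}
In terms of $y=2(\delta H-\dot H\psi)-B\dot\psi$, the second equation in (\ref{Ein}) reads $\dot y+3Hy=\rho_m\dot\psi$. Thus $y=\rho_m(\psi+\text{const})$, and a shift of the time origin removes the constant. The first equation in (\ref{Ein}) then gives $\delta\rho_m=-\frac32B\rho_m\psi-\mathcal D\dot\psi$. Inserting this into $\frac{d}{dt}(\delta\rho_m/\rho_m)=-3\delta H$, we obtain
\begin{equation}
\frac d{dt}\Big(\frac{\mathcal D\dot\psi}{\rho_m}\Big)+\tfrac32(\dot B+\rho_\phi+p_\phi)\psi=0.
\end{equation}
For the choice (\ref{uni}) this is $\dot\Pi=-\frac{27}{10}BH_m\psi$, where $\Pi=B\dot\psi/(c_s^2H_m)$. The classical Sonin function of this oscillator obeys
\begin{equation}
F\equiv\psi^2+\frac{10\,\dot\psi^2}{27c_s^2H_m^2},\qquad\dot F=\frac{10}{27}\,\Pi^2\,\frac d{dt}\Big(\frac{c_s^2}{B^2}\Big).\label{F}
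\end{equation}
Since $\rho_\phi=3(H^2-H_m^2)$, Eq.~(\ref{Bdot}) shows that $\dot B\ge0$ exactly when $\omega_\phi\le-1/(1+\sqrt{\Omega_m})$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For every history, every $\eta,v>0$ and every smooth $c_s(z)>0$, Eqs.~(\ref{V})-(\ref{uni}) with $\mathcal D=\mathcal C/c_s^2$ define a B-I model that realizes the history stably at all times, with sound speed $c_s$. For constant $c_s$, the amplitude $F$ of linear homogeneous perturbations does not increase while $\omega_\phi\le-1/(1+\sqrt{\Omega_m})$. This range includes every phantom phase and every crossing of $-1$.}
\medskip

The coupling (\ref{muuni}) is about $1.3$ today, so we now ask how small $\mu$ can be made. Let $K$ and $G$ be arbitrary. A prime denotes $d/d\tau=a\,d/dt$. Define
$$b=aB,\qquad U=-a^2(\rho_\phi+p_\phi),\qquad P=b'-U.$$
The phantom phase is the region $U>0$. For a stable solution, (\ref{C}) and (\ref{mu}) become
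\begin{equation}
P=a^2\mathcal C+\tfrac12b^2>0,\qquad2\Big(1-\frac1\mu\Big)=\frac{b^2}P.\label{P}
\end{equation}
For any function $f$ we have the identity
$$\frac{b^2}Pf'^2-Uf^2+(bf^2)'=\frac{(Pf+bf')^2}P.$$
Let $I$ be a compact interval and let $f\in H_0^1(I)$, which means that $f$ vanishes at both ends and $f'$ is square integrable. Integration removes the total derivative, and every stable solution satisfies
\begin{equation}
Q_\mu[f]\equiv\int_I\Big[2\Big(1-\frac1\mu\Big)f'^2-Uf^2\Big]d\tau\ge0.\label{Q}
\end{equation}
This inequality involves only the history and $\mu$. If $\mu<\bar\mu$ on $I$, it implies $Q_{\bar\mu}[f]>0$ for all $f\ne0$.

Conversely, let $\bar\mu>1$ be smooth on $I$ and suppose that $Q_{\bar\mu}[f]>0$ for all nonzero $f\in H_0^1(I)$. Put $\sigma=2(1-1/\bar\mu)$. The lowest Dirichlet eigenvalue $\lambda$ of $u\mapsto-(\sigma u')'-Uu$ is then positive. For $0<\epsilon<\lambda$ there is a solution of
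$$(\sigma u')'+(U+\epsilon)u=0$$
with $u=1$ at both ends. Its negative part $u_-$ lies in $H_0^1(I)$ and satisfies $Q_{\bar\mu}[u_-]=\epsilon\int u_-^2d\tau$. Since $\epsilon<\lambda$, it vanishes. A zero of $u\ge0$ would be a double zero and would force $u\equiv0$. Hence $u>0$, and $b=-\sigma u'/u$ is smooth on $I$. It obeys $b'=U+\epsilon+b^2/\sigma$, so
\begin{equation}
a^2\mathcal C=\epsilon+\frac{b^2}{2(\bar\mu-1)}>0,\qquad\mu-1=\frac{b^2}{2a^2\mathcal C}<\bar\mu-1.
\end{equation}
Inserting $B=b/a$ into (\ref{V})-(\ref{g2}) gives a B-I model with this coupling.

The link between Riccati equations and positive quadratic forms is classical [19]. The braiding equation was linearized in [15], and the gradient inequality was integrated in [20] to exclude nonsingular cosmologies. The new step is to eliminate $\mathcal C$ in favor of the observable $\mu$, which yields the following criterion.

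\medskip\noindent\textbf{Result 2.} \emph{Fix a history, a compact interval $I$ and a smooth function $\bar\mu>1$ on $I$. The following are equivalent.}
\begin{itemize}
\item[(a)] \emph{Some braiding model (\ref{L}) realizes the history stably on $I$ with $\mu<\bar\mu$.}
\item[(b)] \emph{$Q_{\bar\mu}[f]>0$ for every nonzero $f\in H_0^1(I)$.}
\item[(c)] \emph{For all $\eta,v>0$ and every smooth $c_s>0$, a B-I model (\ref{BI}) realizes the history stably on $I$, with sound speed $c_s$ and $\mu<\bar\mu$.}
\end{itemize}

Suppose that $I$ contains a phantom phase. Taking $\bar\mu$ constant gives the exact optimum over all stable braiding models:
\begin{equation}
\inf\,\max_I\mu=\frac2{2-\Lambda},\qquad\Lambda=\sup_{f\in H_0^1(I)\setminus\{0\}}\frac{\int_IUf^2d\tau}{\int_If'^2d\tau}.\label{opt}
\end{equation}
Here $\Lambda>0$ because $U>0$ somewhere, and $\Lambda<2$ by Result 1.

We shall also need (\ref{Q}) near an end of the evolution. Let $s\to0^+$ be the conformal time separating us from that end, and suppose that
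$$U=(U_0+o(1))s^{k-2},\qquad2(1-1/\mu)\le(\sigma_0+o(1))s^k.$$
Insert $f=h(s/\varepsilon)$ in (\ref{Q}), where $h$ is smooth with compact support in $(0,\infty)$. Dividing by $\varepsilon^{k-1}$ and letting $\varepsilon\to0$ gives $\sigma_0\int s^kh_s^2\,ds\ge U_0\int s^{k-2}h^2ds$. Now take the usual trial functions for Hardy's inequality, $h=s^{(1-k)/2}\chi(L^{-1}\ln s)$ with $\chi$ a fixed bump function. As $L\to\infty$ we find
\begin{equation}
\sigma_0(k-1)^2\ge4U_0.\label{Hardy}
\end{equation}

We now turn to the four parametrizations studied in [4]. Equation (\ref{zeta}) gives

\medskip
\textbf{Case I}: $\omega_\phi=\omega_0$, \quad$\zeta=(1+z)^{3(1+\omega_0)}$.

\textbf{Case II}: $\omega_\phi=\omega_0+\omega_1z$, \quad$\zeta=(1+z)^{3(1+\omega_0-\omega_1)}e^{3\omega_1z}$.

\textbf{Case III} [21]: $\omega_\phi=\omega_0+\omega_1\frac z{1+z}$, \quad$\zeta=(1+z)^{3(1+\omega_0+\omega_1)}e^{-3\omega_1z/(1+z)}$.

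\textbf{Case IV}: $\omega_\phi=\omega_0+\omega_1\ln(1+z)$, \quad$\zeta=(1+z)^{3(1+\omega_0)+\frac32\omega_1\ln(1+z)}$.
\medskip

\noindent The expression $\zeta=(1+z)^{3[1+\omega_\phi(z)]}$ used in [4] agrees with energy conservation only for constant $\omega_\phi$. Moreover, for the values $\omega_0=-1.1$ and $\omega_1=0.16$ adopted there, Cases II, III and IV cross $-1$ at $z=0.625$, $5/3$ and $e^{0.625}-1\simeq0.87$. The pure B-I phantom cannot be continued beyond these points. Equation (\ref{Vz}) gives the potential of a stable model in all four cases, for all $z$ and all parameter values. In Cases I and III the criterion also gives sharp bounds in closed form.

Consider Case I with $n=-3\omega_0>3$. Then $U=(n-3)\Omega_\phi a^2H^2$. As $a\to\infty$ we have $aH\propto a^{(n-1)/2}$, so the remaining conformal time is $s\sim2/[(n-1)aH]$. Equation (\ref{Hardy}), with $k=0$ and $U_0=4(n-3)/(n-1)^2$, gives
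$$\limsup_{a\to\infty}\,2\Big(1-\frac1\mu\Big)\ge\sigma_*\equiv\frac{16(n-3)}{(n-1)^2}=2-\frac{2(n-5)^2}{(n-1)^2}.$$
To attain this value, take the familiar form $\alpha_B=\beta\Omega_\phi$ [13] with $\beta=4(n-3)/(n-1)$. With $N=\ln a$ we have $d\Omega_\phi/dN=n\Omega_\phi\Omega_m$ and $d\ln(aH)/dN=(n\Omega_\phi-1)/2$. Therefore
$$\frac P{a^2H^2}=\Omega_\phi\Big[n-3+\frac{n\beta}2\Omega_m\Big]>0,\qquad\frac{b^2}P<\frac{\beta^2}{n-3}=\sigma_*\le2.$$
It follows that $a^2\mathcal C=P-b^2/2>0$ at all times, and (\ref{P}) bounds $\mu$.

\medskip\noindent\textbf{Result 3.} \emph{Let $\omega_\phi=\omega_0<-1$ for $0<a<\infty$. Every stable braiding model satisfies}
\begin{equation}
\sup\mu\ge\limsup_{a\to\infty}\mu\ge\Big(\frac{1+3\omega_0}{5+3\omega_0}\Big)^2.
\end{equation}
\emph{Equality holds for the B-I model with $\alpha_B=12(1+\omega_0)\Omega_\phi/(1+3\omega_0)$. For $\omega_0=-5/3$, $\mu$ is unbounded in every stable model.}
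\medskip

For $\omega_0=-1.1$ the bound is $(23/17)^2\simeq1.83$.

Next consider the early universe in Cases I and III. Let $\omega_\infty$ be the limit of the EOS as $z\to\infty$, equal to $\omega_0$ or $\omega_0+\omega_1$, and assume $n=-3\omega_\infty>3$. As $a\to0$,
$$x\equiv\frac{\rho_\phi}{\rho_m}=x_0a^n[1+O(a)],\qquad aH\sim\frac2\tau,\qquad U\sim\frac{4(n-3)\Omega_\phi}{\tau^2},$$
and $\Omega_\phi\sim x$ is asymptotically proportional to $\tau^{2n}$. Since $1-1/\mu\le\mu-1$, Eq.~(\ref{Hardy}) with $k=2n$ gives
\begin{equation}
\limsup_{a\to0}\frac{\mu-1}{\Omega_\phi}\ge c_1\equiv\frac{8(n-3)}{(2n-1)^2}.\label{c1}
\end{equation}
This is attained by
\begin{equation}
\alpha_B=\frac{4(n-3)}{2n-1}\,\Omega_\phi,\label{early}
\end{equation}
for which (\ref{C}) gives $\mathcal C=(n-3+o(1))H^2\Omega_\phi>0$ and hence $\mu-1=(c_1+o(1))\Omega_\phi$.

This bound constrains the integrated Sachs-Wolfe effect. Let $\Delta$ be the growing mode of the matter contrast, so that $\Delta>0$ and $\dot\Delta\ge0$. The depth of the lensing potential is proportional to $\Phi=\mu\Delta/a$. The quasi-static growth equation $\ddot\Delta+2H\dot\Delta=\frac12\rho_m\mu\Delta$ can be written as
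\begin{equation}
\frac d{dt}(a^2\dot\Delta)=\tfrac12\rho_{m0}\Phi.\label{growth}
\end{equation}
Suppose that $\Phi$ is nonincreasing on some interval $0<t\le t_1$. Integrating (\ref{growth}) twice gives, on that interval,
$$\Delta(t)\ge\Phi(t)\Delta_*(t),\qquad\Delta_*(t)=\frac{\rho_{m0}}2\int_0^t\frac{\tilde t\,d\tilde t}{a^2(\tilde t)}.$$
This says that $\mu\le a/\Delta_*$. From $H=H_m\sqrt{1+x}$ we compute
$$t=\frac2{3H_m}\Big[1-\frac{3x}{2(2n+3)}+o(x)\Big],\qquad\frac{d\Delta_*}{da}=\frac{3H_m^2t}{2H}=1-\frac{n+3}{2n+3}\,x+o(x).$$
One more integration yields
\begin{equation}
\mu-1\le(c_2+o(1))\Omega_\phi,\qquad c_2\equiv\frac{n+3}{(n+1)(2n+3)}.\label{c2}
\end{equation}
The bounds (\ref{c1}) and (\ref{c2}) are compatible only if $c_1\le c_2$, which is equivalent to
\begin{equation}
12n^3-16n^2-85n-75\le0.\label{cubic}
\end{equation}
By Descartes' rule this cubic has exactly one positive root, $n_c\simeq3.702$.

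Now let $3<n<n_c$ and use the model (\ref{early}). There $(\mu-1)/\Omega_\phi$ is a smooth function of $a$ and $\Omega_\phi$ near $(0,0)$, so $d\mu/dN=(nc_1+o(1))\Omega_\phi$. For the growing mode, $q=d\ln\Delta/dN-1$ tends to zero as $a\to0$. The growth equation becomes
$$\frac{dq}{dN}+\Big(\frac52+o(1)\Big)q=\frac12\big(3c_1-n-3+o(1)\big)\Omega_\phi.$$
Hence $q=(3c_1-n-3+o(1))\Omega_\phi/(2n+5)$, and for small $a$
$$\frac{d\ln\Phi}{dN}=q+\frac{d\ln\mu}{dN}=\Big[\frac{(n+1)(2n+3)}{2n+5}(c_1-c_2)+o(1)\Big]\Omega_\phi<0.$$

\medskip\noindent\textbf{Result 4.} \emph{In Cases I and III with $\omega_\infty<-1$, every stable braiding model obeys the sharp bound (\ref{c1}). Put $\omega_c=-n_c/3\simeq-1.234$. If $\omega_\infty<\omega_c$, then in every stable model there are arbitrarily high redshifts at which the lensing potential deepens. If $\omega_c<\omega_\infty<-1$, there is a B-I model that is stable and has a decaying potential at all sufficiently high redshifts.}
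\medskip

As an example, take Case III with the rounded best fit of DESI, microwave background and DES supernova data [2,16]: $\omega_0=-0.75$, $\omega_1=-0.86$, $\Omega_{m0}=0.32$. Then $\omega_\infty=-1.61<\omega_c$, so an epoch of deepening is unavoidable. Also $c_1\simeq0.195$. The common template $\mu=1+\mu_0\Omega_\phi/\Omega_{\phi0}$ can therefore describe a stable braiding model at all redshifts only if $\mu_0>0.13$.

A bound that needs no template follows from one test function. Let $\bar\mu$ be constant, $\sigma=2(1-1/\bar\mu)$ and $r=\zeta/E$. Then
$$\frac{Q_{\bar\mu}[f]}{H_0}=\sigma\int_0^1a^2Ef_a^2\,da-2.04\int_0^1r\,(0.61-0.86a)f^2\,da.$$
Take $f=\min\{\sqrt{2.5a},\,1,\,2(1-a)\}$. It vanishes linearly in $\tau$ at $a=0$, where $U$ is bounded, so (\ref{Q}) extends to it by approximation.

On $[0,0.4]$ we have $x<0.12$ and thus $a^2E<0.6\sqrt a$. Everywhere $\zeta<1.13$, which gives $aE<1.044$ on $[0.5,1]$. The first integral is therefore less than $0.475+1.566<2.05$.

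The function $r$ increases up to the crossing $a_c=61/86$, because $r^{-2}=0.32/(a^3\zeta^2)+0.68/\zeta$. After the crossing $E\ge1$. This gives the following bounds.
\begin{center}\small
\begin{tabular}{l|ccccc}
range of $a$&$[0.2,0.3]$&$[0.3,0.4]$&$[0.4,0.5]$&$[0.5,a_c]$&$[a_c,1]$\\\hline
$r$&$>0.065$&$>0.19$&$>0.37$&$>0.56$&$<1.13$\\
$\int(0.61-0.86a)f^2da\ \ge$&$0.0245$&$0.0268$&$0.0223$&$0.0141$&$-0.0021$
\end{tabular}
\end{center}
The range $[0,0.2]$ contributes positively to the second integral, so $Q_{\bar\mu}[f]/H_0<2.05\,\sigma-0.0417$. This is negative for $\bar\mu=1.01$. Every stable braiding model with this history therefore has $\mu>1.01$ at some $z\ge0$. The estimate is not optimal; the optimal constant is given by (\ref{opt}).

\vskip 0.2 in
\begin{flushleft}\textbf{3. Summary}\end{flushleft}

With a braiding term, the B-I reconstruction of [4] extends to every parametrization of the EOS, including those that cross $-1$, and the ghost disappears. The single choice $\alpha_B=2(1-\sqrt{\Omega_m})$ works for all histories. Stability alone thus excludes no EOS, but it does constrain the EOS and the gravitational coupling together. The attainable upper limits on $\mu$ are exactly those for which $Q_{\bar\mu}$ is positive, and no braiding Lagrangian does better than the B-I family. This criterion gives the optimal coupling for a constant EOS, the optimal early-time coupling in Cases I and III, and the threshold $\omega_c\simeq-1.234$ for an initially decaying lensing potential.

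Stability here means the absence of ghost and gradient instabilities in linear theory. We have not studied screening or quantum corrections, and the statements on $\mu$ and $\Phi$ refer to the quasi-static limit. The numbers quoted for the DESI fit extend Case III to high redshift and neglect radiation. Early deepening is compatible with the positive low-redshift Sachs-Wolfe correlation found in [11,16]. Equation (\ref{Q}) itself needs no extrapolation, since $f$ can be supported inside a survey window. If the expansion history and coupling measured there violated it for one $f$, all stable models of the form (\ref{L}) would be excluded.

\begin{flushleft}\textbf{References}\end{flushleft}
{\small
\begin{enumerate}
\item A. G. Riess et al., \textit{Astron. J.} \textbf{116}, 1009 (1998); S. Perlmutter et al., \textit{Astrophys. J.} \textbf{517}, 565 (1999).
\item M. Abdul Karim et al. (DESI), \textit{Phys. Rev. D} \textbf{112}, 083515 (2025).
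\item Z. K. Guo, N. Ohta and Y. Z. Zhang, \textit{Phys. Rev. D} \textbf{72}, 023504 (2005).
\item Z. G. Huang, H. Q. Lu and W. Fang, arXiv:0905.0935.
\item M. Born and L. Infeld, \textit{Proc. Roy. Soc. A} \textbf{144}, 425 (1934); W. Fang, H. Q. Lu, Z. G. Huang and K. F. Zhang, \textit{Int. J. Mod. Phys. D} \textbf{15}, 199 (2006).
\item A. Vikman, \textit{Phys. Rev. D} \textbf{71}, 023515 (2005).
\item P. Creminelli, M. A. Luty, A. Nicolis and L. Senatore, arXiv:hep-th/0606090.
\item C. Deffayet, O. Pujol\`as, I. Sawicki and A. Vikman, \textit{JCAP} \textbf{10}, 026 (2010).
\item S. Tsujikawa, arXiv:2508.17231.
\item W. J. Wolf, P. G. Ferreira and C. Garc\'ia-Garc\'ia, arXiv:2509.17586.
\item K. Naidoo, J. Hallam, T. Baker and S. Sirera, arXiv:2606.20794.
\item J. Hallam, K. Naidoo, S. Sirera and T. Baker, arXiv:2607.16395.
\item E. Bellini and I. Sawicki, \textit{JCAP} \textbf{07}, 050 (2014).
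\item J. Kennedy, L. Lombriser and A. Taylor, \textit{Phys. Rev. D} \textbf{96}, 084051 (2017).
\item J. Kennedy, L. Lombriser and A. Taylor, \textit{Phys. Rev. D} \textbf{98}, 044051 (2018); L. Lombriser, C. Dalang, J. Kennedy and A. Taylor, arXiv:1810.05225.
\item M. Cataneo and K. Koyama, arXiv:2512.13691.
\item E. V. Linder, \textit{JCAP} \textbf{07}, 034 (2019); arXiv:2512.03139.
\item D. Sapone and E. Arratia, arXiv:2611.12792.
\item P. Hartman, \textit{Ordinary Differential Equations} (Wiley, 1964), Chapter XI.
\item M. Libanov, S. Mironov and V. Rubakov, \textit{JCAP} \textbf{08}, 037 (2016); T. Kobayashi, \textit{Phys. Rev. D} \textbf{94}, 043511 (2016).
\item M. Chevallier and D. Polarski, \textit{Int. J. Mod. Phys. D} \textbf{10}, 213 (2001); E. V. Linder, \textit{Phys. Rev. Lett.} \textbf{90}, 091301 (2003).
\end{enumerate}}
\end{document}
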